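\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\mm}{\mathfrak m}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\length}{\operatorname{length}}
\numberwithin{equation}{section}

\title{Multiple-point loci of holomorphic maps of arbitrary corank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the locus of fibres of length at least $k$ of a generic holomorphic map, with no restriction on the corank. For almost all $k$ we find its least possible codimension, and show that its part of that codimension is represented by the push-forward of a single Porteous determinant. We also determine how long the fibres of a general projection of an $m$-fold to $\PP^{m+\ell}$ can be. The answer is asymptotically exact for $\ell=1$, and exact up to a constant for fixed $\ell$. For large $\ell$, the classical bound $m/\ell+1$ is correct within a factor $3/2$ below the threshold $m=\sqrt2\,\ell^{3/2}$, and fails by an unbounded factor above it.
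\end{abstract}

\maketitle
{\scriptsize\tableofcontents}

\section{Introduction}

Consider a finite holomorphic map $f:M\to N$ of complex manifolds, with $\dim M=m$, $\dim N=m+\ell$ and $\ell\ge1$. Its \emph{$k$-th multiple-point locus} is the closed set
\[N_k(f)=\{y\in N:\ \length f^{-1}(y)\ge k\}.\]
This is the image of the relative Hilbert scheme $\mathrm{Hilb}^k(f)$, and the zero set of a Fitting ideal of $f_*\OO_M$. It contains the \emph{ordinary} $k$-fold locus, the closure of the set of points with $k$ distinct preimages, which has codimension $k\ell$ for generic $f$. One would like to know when $N_k(f)$ can be nonempty, what its dimension is, and what its class is.

For generic maps of corank one the two loci agree, and these questions are answered by the theory of Kleiman \cite{kl1,kl2,klu}. Later work on higher corank has concentrated on the ordinary locus. Kazarian \cite{kaz} predicted the shape of its class, and Ohmoto \cite{ohm} proved that the class is given by a universal polynomial. B\'erczi and Szenes \cite{bsz} wrote it as an integral over the smoothable component of the Hilbert scheme and proposed a residue formula for it.

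Much less is known about $N_k(f)$ itself. Mather \cite{mat2} showed that a fibre of a general projection has at most $m/\ell+1$ points, and that in low dimensions this also bounds its length. Lazarsfeld \cite[Proposition 7.2.17]{laz} observed that points of corank about $\sqrt m$ occur, and Beheshti and Eisenbud \cite{be} showed that for $\ell=1$ they give fibres of length at least of order $2^{\sqrt m}m^{-1/4}$. A preprint of Ran \cite{ran}, which we do not use, gives an upper bound with the same exponential rate $2^{\sqrt m}$. For $\ell=0$, the related problem of bounding local multiplicities was studied by Pukhlikov \cite{puk}.

To state our results, let $\Sigma^r(f)\subset M$ be the set where $\dim\ker df\ge r$, and write $c(f)=c(f^*TN-TM)$. Let $L_\ell(r)$ be the colength of the ideal generated by $r+\ell$ general power series of order two in $r$ variables. This is the local length at a general point of corank $r$. For example, $L_1(r)=\binom{r+1}{\lfloor (r+1)/2\rfloor}$.

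\begin{theorem}\label{main1}
For every $\ell\ge1$ there is a set $\mathcal K_\ell$ of positive integers, of logarithmic density one, with the following property. Let $k\in\mathcal K_\ell$, let $r$ be the least integer with $L_\ell(r)\ge k$, and let $f$ be a generic map of codimension $\ell$. Then every component of $N_k(f)$ has codimension at least $r(r+\ell)+\ell$. The union of the components of exactly this codimension is $f(\Sigma^r(f))$, and its class is
\[f_*\det\big(c_{r+\ell+j-i}(f)\big)_{1\le i,j\le r}.\]
The set $\mathcal K_1$ has natural density one. For a constant $C$ and all large $r$ it contains every $k$ with
\[(1+Cr^{-1/3})\binom{r}{\lfloor r/2\rfloor}<k\le\binom{r+1}{\lfloor (r+1)/2\rfloor}.\]
\end{theorem}

Some comments on the statement:
\begin{itemize}
\item We call $f$ \emph{generic} if its multigerm at every fibre is stable, or if it is a general linear projection of a smooth projective variety. No positivity of the embedding is assumed, and $m$ is arbitrary.
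\item Components carry their reduced structure.
\item The codimension is about $(\log_2k)^2$, instead of $k\ell$. The ordinary locus therefore does not contribute to the class above. We do not solve the problem of finding a closed formula for the ordinary locus.
\end{itemize}

Since $L_\ell(r)\le2L_\ell(r-1)$, the exponential rate of the fibre lengths does not suffice for Theorem \ref{main1}: we need to know them within a factor smaller than $2$. Let $\lambda(m,\ell)$ be the largest length of a fibre of a general projection to $\PP^{m+\ell}$, taken over all smooth projective $m$-folds. Let $r(m,\ell)$ be the largest $r$ with $r(r+\ell)\le m$. We write $a\asymp b$ if $a/b$ is bounded above and below by positive constants.

\begin{theorem}\label{main2}
Fix $\ell\ge1$, let $m\to\infty$ and put $r=r(m,\ell)$.
\begin{enumerate}
\item $\lambda(m,1)=\big(1+O(r^{-1/3})\big)\binom{r+1}{\lfloor (r+1)/2\rfloor}$. The error term vanishes if $m=r(r+1)$ and $r$ is large.
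\item $\lambda(m,\ell)\asymp2^{\sqrt m}m^{-\ell/4}$. Moreover $\lambda(m,\ell)\sim L_\ell(r)$ if $r$ stays outside a certain set of density zero.
\end{enumerate}
\end{theorem}

When the codimension grows with the dimension, there is a sharp transition between the classical and the non-classical behaviour. Put
\[\psi(\kappa)=\max_{0\le\tau\le1}\Big(\tau+\frac{1-\tau}{1-\tau^2\kappa^2/2}\Big),\qquad
\Phi(r,\ell)=\frac{r^2}{r+\ell}\log\Big(2+\frac\ell r\Big).\]
As $\kappa$ runs through $[0,\sqrt2)$, the function $\psi$ increases from $1$ towards $3/2$.

\begin{theorem}\label{main3}
\begin{enumerate}
\item Suppose that $m/\ell\to\infty$ and $m/\ell^{3/2}\to\kappa<\infty$. If $\kappa<\sqrt2$, then $\lambda(m,\ell)\sim\psi(\kappa)\,m/\ell$, which is $O(\sqrt\ell)$. If $\kappa>\sqrt2$, then $\lambda(m,\ell)\ge(\kappa^2/2-1-o(1))\,\ell$.
\item For all large $m$ and all $\ell\ge1$ with $\ell^{3/2}\le m$ we have, with absolute constants,
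\[\log\lambda(m,\ell)\asymp\Phi\big(r(m,\ell),\ell\big).\]
\end{enumerate}
\end{theorem}

The upper bounds in both theorems hold for stable maps too.

We outline the argument in \S\ref{sec:strategy}. The basic facts on lengths of jets are collected in \S\ref{sec:jets}, and \S\ref{sec:model} reduces the study of generic maps to that of jets. The three main estimates are proved in \S\ref{sec:estimates} and combined in \S\ref{sec:proofs}.

\section{Overview of the strategy}\label{sec:strategy}

A classification of singularities in high codimension is not available, and we do not use one. Length is upper semicontinuous, so to bound the generic length on a family it is enough to find one member whose length can be computed.

\noindent\textbf{Step 1: From maps to jets.} A component of $N_k(f)$ of codimension $e$ produces a family of multijets of length at least $k$ and codimension at most $e$. For general projections we start from the infinitesimal argument of Mather \cite{mat2} and Beheshti--Eisenbud \cite{be}, and integrate it to an actual deformation.

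\noindent\textbf{Step 2: Splitting.} An invariant family of codimension $b$ constrains only $O(b^{1/3})$ of the variables. It contains a direct sum of a small system and a general one. The proof is a degeneration to a Borel-fixed point, as in the theory of generic initial ideals.

\noindent\textbf{Step 3: The small system.} We specialise most of its equations to products with a general linear factor, a device used by Pukhlikov \cite{puk}. Their zero set is a union of smooth branches. The Sauer--Shelah lemma shows that the remaining equations are degenerate on very few of them.

\noindent\textbf{Step 4: Large codimension.} If there are more equations than quadrics, we choose them one at a time so as to lower the Hilbert function. The resulting bound is attained asymptotically by algebras with $\mm^3=0$, familiar from the work of Iarrobino--Emsalem \cite{ie} and Poonen \cite{poo}.

\section{Lengths of singularities of maps}\label{sec:jets}

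\subsection{Length in a given codimension}
Let $\OO=\CC[[x_1,\dots,x_r]]$, with maximal ideal $\mm$. For a tuple $g$ of elements of $\mm$ put $\mu(g)=\dim\OO/(g)$. Let $J(r,p)$ be the space of $p$-tuples of polynomials of degree at most $d$ without constant term, and let $J^0(r,p)$ be the subspace of tuples without linear terms.

By Nakayama's lemma, $\mu(g)\ge k$ if and only if $\dim\OO/((g)+\mm^k)\ge k$. Hence $\{\mu\ge k\}$ is closed, and its codimension does not depend on $d\ge k$. We always take $d$ larger than all the finite lengths under discussion. In this section and in \S\ref{sec:estimates} we allow $\ell=0$.

\begin{definition}
$\Lambda_\ell(r,b)$ is the largest $k$ such that $\{\mu\ge k\}$ has an irreducible component of codimension at most $b$ in $J^0(r,r+\ell)$. Thus $L_\ell(r)=\Lambda_\ell(r,0)$.
\end{definition}

In the proofs of upper bounds for $\Lambda_\ell(r,b)$, the letter $\Sigma$ will denote a component of $\{\mu\ge k\}$ of codimension at most $b$. We use two facts repeatedly.
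\begin{enumerate}
\item[(F1)] $\Sigma$ is closed and stable under the connected group $\mathrm{GL}_r\times \mathrm{GL}_{r+\ell}$. So it is stable under all linear substitutions of the variables and of the equations, invertible or not. In particular $0\in\Sigma$.
\item[(F2)] Under an affine-linear map, a nonempty preimage of an irreducible variety of codimension at most $b$ has codimension at most $b$.
\end{enumerate}

\begin{lemma}\label{crude}
$\Lambda_\ell(r,b)$ is nonincreasing in $\ell$, and $\Lambda_0(r,b)\le(b+2)^r$.
\end{lemma}

\begin{proof}
Dropping an equation does not lower $\mu$ and does not raise the codimension. For the second claim, consider the linear space of tuples $(p_1(x_1),\dots,p_r(x_r))$. It meets $\Sigma$ in codimension at most $b$. The tuples in which some $p_i$ has order greater than $b+2$ have codimension $b+1$. So $\Sigma$ contains a tuple with $\mu\le(b+2)^r$.
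\end{proof}

Call $(g_1,\dots,g_i)$ \emph{admissible} if $(g_1,\dots,g_i,0,\dots,0)\in\Sigma$.

\begin{lemma}\label{step}
Let $(g_1,\dots,g_{i-1})$ be admissible. The set of $g_i$ for which $(g_1,\dots,g_i)$ is admissible has a component through $0$ of codimension at most $b/(r+\ell-i+1)$.
\end{lemma}

\begin{proof}
By (F1), the set $\Sigma_i$ of admissible $i$-tuples is the projection of $\Sigma$. It is therefore closed and irreducible. The number $\dim\Sigma_i-\dim\Sigma_{i-1}$ is the transcendence degree, in $\CC(\Sigma)$, of the coefficients of one equation over those of $i-1$ others. By symmetry it does not matter which equations are taken, so this number is nonincreasing in $i$.

Hence the nonnegative integers $\beta_i=\codim\Sigma_i-\codim\Sigma_{i-1}$ are nondecreasing. Their sum is at most $b$, so $\beta_i\le b/(r+\ell-i+1)$. Every fibre of $\Sigma_i\to\Sigma_{i-1}$ contains $0$, and its components have codimension at most $\beta_i$.
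\end{proof}

\subsection{The generic length}
The lower bound for $L_1(r)$ below is due to Beheshti and Eisenbud \cite[\S2]{be}.

\begin{proposition}\label{generic}
\begin{enumerate}
\item $L_\ell(r)\le2L_\ell(r-1)$, $L_0(r)=2^r$ and $L_1(r)=\binom{r+1}{\lfloor (r+1)/2\rfloor}$.
\item For fixed $\ell\ge1$ we have $L_\ell(r)\asymp2^rr^{-\ell/2}$.
\item $\log L_\ell(r)\ge\Phi(r,\ell)/25$ for all $r\ge1$ and all $\ell$.
\end{enumerate}
\end{proposition}

\begin{proof}
For a quotient $A$ of $\OO$, put $H_A(e)=\dim A/\mm^{e+1}A$ and $h_A(t)=(1-t)\sum_eH_A(e)t^e$. Thus $h_A$ is the Hilbert series of the associated graded ring. Multiplication by $q\in\mm^2$ gives
\begin{equation}\label{oneeq}
H_{A/qA}(e)\ge H_A(e)-H_A(e-2).
\end{equation}
Let $Q=\OO/(g)$ for a general $g\in J^0(r,r+\ell)$. The first $r$ equations define a ring with series $(1+t)^r$, so
\begin{equation}\label{series}
(1+t)^r(1-t^2)^\ell\le h_Q(t)\le(1+t)^r\qquad(0<t<1).
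\end{equation}
By semicontinuity, $h_Q(t)\le h_{\OO/(g')}(t)$ for every $g'\in J^0(r,r+\ell)$ and $0<t\le1$.

(1) For the first claim, add the equation $x_r^2$ to a system in $r-1$ variables. The second is clear. Let $\ell=1$ and $e_0=\lfloor(r+1)/2\rfloor$. Then \eqref{oneeq} gives $H_Q(e_0)\ge\binom{r+1}{e_0}$. On the other hand, let
\[A_r=\OO/\big(x_1^2,\dots,x_r^2,(x_1+\dots+x_r)^2\big).\]
By the hard Lefschetz theorem for $(\PP^1)^r$, its Hilbert function is $\max\big(\binom re-\binom r{e-2},0\big)$. So $H_{A_r}(e)=\binom{r+1}{\min(e,e_0)}$, which proves (1). It also gives
\begin{equation}\label{test}
h_{A_r}(u)\le(1-u)(1+u)^{r+1}+L_1(r)u^{r/2}\qquad(0<u\le1).
\end{equation}

(2) Divide the variables into $\ell$ groups of nearly equal sizes $r_a$, and compare $Q$ with $\bigotimes_aA_{r_a}$. For $u=1$ and for $u=e^{-2/\sqrt r}$, the bound \eqref{test} gives $h_Q(u)=O(2^ru^{r/2}r^{-\ell/2})$. The case $u=1$ is the upper bound. For $t=e^{-1/\sqrt r}$, the bound \eqref{series} shows that $h_Q(t)$ is at least a constant times $2^rt^{r/2}r^{-\ell/2}$. The lower bound now follows from the Cauchy--Schwarz inequality $h_Q(t)^2\le h_Q(1)h_Q(t^2)$.

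(3) Take $t=r/(8(r+\ell))$. By \eqref{series}, $\log h_Q(t)\ge0.8\,rt$ and $\log h_Q(t/4)\le rt/4$. H\"older's inequality gives $h_Q(t)\le h_Q(1)^\vartheta h_Q(t/4)^{1-\vartheta}$, where $\vartheta=\log4/\log(4/t)$. Hence $\log h_Q(1)\ge0.55\,rt/\vartheta\ge\Phi(r,\ell)/25$.
\end{proof}

\section{Local models for multiple-point loci}\label{sec:model}

Let $\ell\ge1$ and $n=m+\ell$.

\begin{definition}
A \emph{type} is a nonempty finite list of pairs $(r_i,b_i)$ of nonnegative integers. Its \emph{cost}, \emph{length} and \emph{corank} are, respectively,
\[\sum_i\big(r_i(r_i+\ell)+b_i+\ell\big),\qquad\sum_i\Lambda_\ell(r_i,b_i),\qquad\max_ir_i.\]
\end{definition}

\subsection{Versal families}
Let $g_0$ be a multigerm of a map from $M$ to $\CC^n$, with finite zero scheme $Z$. Let $\Theta$ be the quotient of $\OO_Z^n$ by the submodule generated by the partial derivatives of $g_0$. A family $(g_t)_{t\in\Pi}$ over a manifold is \emph{versal} if its derivative $T_0\Pi\to\Theta$ is onto. We use Mather's standard results \cite{mat1,mn}:
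\begin{itemize}
\item versality is an open condition;
\item the multijet extensions of a versal family are transverse to the contact orbits of jets with value $0$, and so to all contact-invariant manifolds of such jets;
\item $f$ is stable at the fibre over $y$ if and only if the family $f-y'$, with $y'$ near $y$, is versal.
\end{itemize}

\begin{lemma}\label{versal}
Let $(g_t)_{t\in\Pi}$ be versal. Let $T\subset\Pi$ be an irreducible analytic germ at $0$, of codimension at most $e$, along which the zero scheme of $g_t$ has length at least $k$. Then there is a type of cost at most $e$ and length at least $k$, whose corank is at most the largest corank of $g_0$ at a zero.
\end{lemma}

\begin{proof}
For $t\in T$ near $0$, list the coranks $r_i$ and the local lengths $k_i$ at the zeros of $g_t$. Only finitely many lists occur, and the $r_i$ are at most the largest corank of $g_0$. Let $b_i$ be the codimension of $\{\mu\ge k_i\}$ in $J^0(r_i,r_i+\ell)$. The type $(r_i,b_i)_i$ has length at least $k$.

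Eliminating $m-r_i$ equations with independent linear parts shows that the jets of corank $r_i$ with $\mu\ge k_i$ have codimension $r_i(r_i+\ell)+b_i$ in $J(m,n)$. Each zero has $m$ coordinates, and vanishing there imposes $n$ further conditions. By transversality, the parameters with a given list lie in a countable union of submanifolds of codimension at least the cost of the type. These sets cover $T$, so one of the costs is at most $e$.
\end{proof}

\subsection{Generic maps}
The family of all projections of a given variety need not be versal, so they require a further argument.

\begin{proposition}\label{reduction}
Let $f$ be generic, and let $Y$ be a component of $N_k(f)$ of codimension $e$. There is a type of cost at most $e$ and length at least $k$ such that $Y\subset f(\Sigma^r(f))$, where $r$ is the corank of the type.
\end{proposition}

\begin{proof}
There are finitely many types of cost at most $e$, and the sets $f(\Sigma^r(f))$ are closed. So it is enough to show that, for $y$ in a dense subset of $Y$, the multigerm $g_0=f-y$ lies in a family as in Lemma \ref{versal}. If $f$ is stable, take the family $f-y'$, and let $T$ be a branch of $Y$.

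Now let $\mathcal B$ be the space of linear maps which define projections $f_\pi:M\to\PP^n$ with centre disjoint from $M$. Consider the closed set of $(y,\pi)\in\PP^n\times\mathcal B$ with $y\in N_k(f_\pi)$. By generic smoothness, if $f=f_\pi$ is general and $y\in Y$ is general, then near $(y,\pi)$ this set is a manifold $T$ with the following properties: it has codimension $e$, the map $T\to\mathcal B$ is a submersion, and the length is constant on $T$.

Choose an affine chart around $y$. Then $Z=f^{-1}(y)$ lies in the corresponding affine part $\mathbb A$ of the ambient space of $M$. Identify $T$ with a ball about $0$ in $\CC^s$, and write $g_t=f_{\pi'}-y'$ for $t=(y',\pi')\in T$.

Let $E\subset\Theta$ be the $\OO_Z$-submodule generated by the derivatives $\partial g_t/\partial t_i$ at $0$. We claim that $\dim\Theta/E\le e$. Let $C$ be the image in $\Theta/E$ of the tangent space of $\PP^n\times\mathcal B$. Then $\dim C\le e$. Since $T\to\mathcal B$ is a submersion, $C$ is the image of the constant vectors. Varying $\pi$ shows that $C$ contains the classes of all affine-linear maps $\mathbb A\to\CC^n$. Hence $C$ is stable under multiplication by the coordinates of $\mathbb A$, and so it is a submodule. It contains the constants, so $C=\Theta/E$.

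Next we integrate $E$. Let $P$ be a finite-dimensional space of polynomial maps $\mathbb A\to\CC^s$ which surjects onto $\OO_Z^s$. For small $a\in P$ and $x$ near $Z$, put
\[g^a(x)=g_{a(x)}(x).\]
The derivative of this family at $a=0$ has image $E$. The space $\mathcal Z=\{(x,t):g_t(x)=0\}$ is finite and flat over $T$, because the length is constant. So it is Cohen--Macaulay of dimension $s$. The $s$ equations $t=a(x)$ cut out a subspace of $\mathcal Z\times P$ which is finite over a neighbourhood of $0\in P$. This subspace is therefore Cohen--Macaulay and flat over $P$. Its fibre over $a$ is the zero scheme of $g^a$, which thus has the same length as $Z$.

Adding at most $e$ parameters makes the family $(g^a)$ versal. In the enlarged parameter space, $P$ has codimension at most $e$, as required.
\end{proof}

\subsection{Existence of long fibres}
The next statement follows the idea of Lazarsfeld's examples.

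\begin{proposition}\label{existence}
If $r(r+\ell)+b\le m$, then $\lambda(m,\ell)\ge\Lambda_\ell(r,b)$. Conversely, $\lambda(m,\ell)$ is at most the largest length of a type of cost at most $m+\ell$.
\end{proposition}

\begin{proof}
The converse follows from Proposition \ref{reduction}, since $e\le m+\ell$.

For the first claim let $k=\Lambda_\ell(r,b)$. Embed any smooth projective $m$-fold $M$ so that $\mathrm{Sym}^i\Omega_M\otimes\OO(1)$ is ample for $1\le i\le k$. Let $\mathcal Q=T\PP^n(-1)$, which is globally generated. The fibre of a projection $f$ over $y$ is the zero scheme of a natural section of $\OO_M(1)\otimes\mathcal Q_y$. Taking its $k$-jet at $x$, with $y=f(x)$, defines a section of the bundle on $M$ with fibres
\[(\mm_x/\mm_x^{k+1})\otimes\OO_M(1)\otimes\mathcal Q_{f(x)}.\]
This bundle is an iterated extension of ample bundles, so it is ample. The condition $\mu\ge k$ defines a cone in it, with a component of codimension at most $m$. By the Fulton--Lazarsfeld theorem \cite[Theorem 12.1]{ful}, a cone of codimension at most $\dim M$ in an ample bundle has a nonzero intersection class with the zero section. It therefore meets every section.
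\end{proof}

\section{Three estimates for families of jets}\label{sec:estimates}

\subsection{Splitting off a general system}

\begin{proposition}\label{split}
Let $\ell=\ell_1+\ell_2$ and $0\le j\le r$. If $j=r$ or $(j+\ell_1+1)\binom{j+2}2>b$, then
\[\Lambda_\ell(r,b)\le\Lambda_{\ell_1}(j,b)\,L_{\ell_2}(r-j).\]
\end{proposition}

\begin{proof}
The case $j=r$ is part of Lemma \ref{crude}, so let $j<r$. Let $J'\subset J^0(r,r+\ell)$ consist of the tuples whose first $j+\ell_1$ entries vanish and whose other entries involve only $x_{j+1},\dots,x_r$. Let $\rho$ be the coordinate projection onto $J'$. By (F1), $\rho(\Sigma)=\Sigma\cap J'$, which is closed. We claim that it equals $J'$.

Suppose not, and let $G=\mathrm{GL}_r\times\mathrm{GL}_{r+\ell}$. For every $\gamma\in G$, the map $\rho\gamma|_\Sigma$ is nowhere submersive. Hence the conormal space $K$ at a smooth point of $\Sigma$ meets every $G$-translate of $W=\rho^*(J'^*)$ nontrivially. The subspaces of dimension $\dim K$ with this property form a closed $G$-stable subset of a Grassmannian. By Borel's fixed point theorem, it contains a point $K'$ fixed by the Borel subgroup that lowers indices.

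The dual of $J^0(r,r+\ell)$ has a basis $u_a\otimes e^\alpha$, indexed by an equation $a$ and an exponent $\alpha$ with $|\alpha|\ge2$. The weights of these vectors are distinct, so $K'$ is spanned by some of them. Since $K'\cap W\ne0$, one of these has $a>j+\ell_1$ and involves only $e_{j+1},\dots,e_r$. Lowering indices, we find in $K'$ every $u_{a'}\otimes e^{\alpha'}$ such that $a'\le j+\ell_1+1$ and $e^{\alpha'}$ is a monomial of degree $|\alpha|$ in $e_1,\dots,e_{j+1}$. Thus $\dim K\ge(j+\ell_1+1)\binom{j+2}2>b$, a contradiction.

So $\Sigma$ contains $0\oplus g$, where $g$ is a system in the last $r-j$ variables with $\mu(g)=L_{\ell_2}(r-j)$. By (F2), the $h\in J^0(j,j+\ell_1)$ with $h\oplus g\in\Sigma$ form a set of codimension at most $b$. On this set $\mu(h)\mu(g)=\mu(h\oplus g)\ge k$.
\end{proof}

\subsection{Complete intersections}
A family of subsets of a finite set \emph{shatters} a set $S$ if every subset of $S$ is the trace on $S$ of a member of the family. The Sauer--Shelah lemma \cite{sau} states that a family of subsets of a $p$-element set which shatters no set of more than $t$ elements has at most $\sum_{i\le t}\binom pi\le(p+1)^t$ members.

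\begin{proposition}\label{ci}
Let $b\ge1$ and $s=\lceil\sqrt b\,\rceil$. Then
\[\Lambda_0(r,b)\le2^r+2^{r/2}\big(2(2r+1)^2(b+2)\big)^s.\]
\end{proposition}

\begin{proof}
If $s\ge r$, this follows from Lemma \ref{crude}. Otherwise put $\nu=r-s$.

\emph{The first $\nu$ equations.} We construct an admissible tuple $g=(g_1,\dots,g_\nu)$ of products $g_a=l'_ah_a$, where $l'_a$ is a linear form and $h_a\in\mm$ has linear part $l_a$. At step $a$, choose $l'_a$ outside every proper subspace spanned by some of the earlier forms $l_i,l'_i$. By Lemma \ref{step} and (F2), the polynomials $h_a$ of degree less than $d$ which keep the tuple admissible form a set of codimension at most $b/(s+1)<s$. So we can take $l_a$ outside every subspace of dimension at most $\nu$ spanned by some of the earlier forms and possibly $l'_a$. This has two consequences.
\begin{enumerate}
\item[(i)] Any choice of one form from each pair $\{l_a,l'_a\}$ is linearly independent. So choosing one factor of each $g_a$ defines a smooth germ of dimension $s$. We call these $2^\nu$ germs \emph{branches}.
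\item[(ii)] At a nonzero vector, both forms vanish in at most $(r+s)/2$ of the pairs.
\end{enumerate}
To see (ii), take any collection of pairs and add them in order. Each pair raises the rank by $2$ while it is less than $\nu$, and by at least $1$ while it is less than $r$. So any $\lceil\nu/2\rceil+s$ pairs span all linear forms.

\emph{The last $s$ equations.} Let $F$ be a component of the set of $s$-tuples $g'$ with $(g,g')\in\Sigma$. It has codimension at most $b$. Take a general $g'\in F$, and let $q$ be its quadratic part. Since $\mu(I,uv)\le\mu(I,u)+\mu(I,v)$ for every ideal $I$, we have
\begin{equation}\label{branches}
k\le\sum_{B}\mu(g'|_B),
\end{equation}
where $B$ runs over the branches. Restriction of jets to $B$ is a surjective linear map to $J^0(s,s)$. By Lemma \ref{crude}, every term of \eqref{branches} is therefore at most $(b+2)^s$. The term equals $2^s$ unless $q$ vanishes at a nonzero vector of $T_0B$, in which case we call $B$ \emph{bad}.

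\emph{Counting the bad branches.} The quadratic parts of the members of $F$ are dense in an irreducible variety of codimension at most $b$. Let $K$ be its conormal space at $q$, so that $\dim K\le b$.

Let $B$ be bad. Apply generic smoothness to the variety of pairs consisting of a quadratic part and a nonzero vector of $T_0B$ at which it vanishes. We obtain a zero $p_B\ne0$ of $q$ in $T_0B$ such that $\dot q(p_B)\in dq_{p_B}(T_0B)$ for every tangent vector $\dot q$. The map $dq_{p_B}:T_0B\to\CC^s$ kills $p_B$, by Euler's identity. So a covector $u_B\ne0$ kills its image, and the functional $\dot q\mapsto u_B(\dot q(p_B))$ belongs to $K$.

Define the \emph{support} of $p_B$ to be the set of those of the $2\nu$ forms $l_a,l'_a$ which do not vanish at $p_B$. Suppose that the supports shatter a set $S$. For each two-element subset of $S$, choose a bad branch whose support has that trace on $S$. The corresponding functionals are linearly independent, as one sees by evaluating them on the tuples $ww'v$, with $w\ne w'$ in $S$ and $v\in\CC^s$. Thus $\binom{|S|}2\le b$, and $|S|\le2s$.

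By the Sauer--Shelah lemma there are at most $(2r+1)^{2s}$ supports. A branch $B$ selects from each pair a form which vanishes at $p_B$. By (ii), each support therefore comes from at most $2^{(r+s)/2}$ branches. Now \eqref{branches} gives
\[k\le2^\nu2^s+(2r+1)^{2s}\,2^{(r+s)/2}\,(b+2)^s.\qedhere\]
\end{proof}

\subsection{Systems with many equations}

\begin{proposition}\label{many}
Let $\beta\ge0$ be an integer and put $\nu=\binom{r+1}2+15\beta^{3/2}$. If $\nu\le r+\ell$ and $b<(\beta+1)(r+\ell-\nu+1)$, then $\Lambda_\ell(r,b)\le1+r+\beta$.
\end{proposition}

\begin{proof}
We build an admissible tuple one equation at a time. Let $I\subset\mm^2$ be the ideal generated so far, and let $h$ be the Hilbert function of the associated graded ring of $\OO/I$. We stop as soon as $\dim\mm^2/I\le\beta$, for then $k\le1+r+\beta$.

Otherwise, call \emph{level} the least $e$ with $h(2)+\dots+h(e)>\beta$. Note that $e\le\beta+2$. The subspace $I+\mm^{e+1}$ has codimension greater than $\beta$ in $\mm^2$. By Lemma \ref{step}, at each of the first $\lfloor\nu\rfloor$ steps we can choose the next equation outside it. This lowers $h(2)+\dots+h(e)$. The level never decreases, so the number of stages of level $e$ is at most the value $a_e$ of $h(e)$ at the first such stage. We put $a_e=0$ if level $e$ does not occur. It suffices to show that $\sum a_e\le\nu$, since the process then stops in time.

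Clearly $a_2\le\binom{r+1}2$. For $e\ge3$ we use the fact that $h(i)^{1/i}$ is nonincreasing. Indeed, write the standard monomials of degree $i$ as sorted words of length $i$. Deleting a letter gives a standard monomial of degree $i-1$. The Loomis--Whitney inequality \cite{lw} therefore gives $h(i)^{i-1}\le h(i-1)^i$.

At the first stage of level $e$ we have $h(2)+\dots+h(e-1)\le\beta$. This sum has $\lfloor e/3\rfloor\ge e/5$ terms with $i\ge2e/3$, and each of them is at least $a_e^{2/3}$. Hence $a_e\le(5\beta/e)^{3/2}$, and $\sum_{e\ge3}a_e\le15\beta^{3/2}$.
\end{proof}

\section{Proof of the main theorems}\label{sec:proofs}

\subsection{Fixed codimension}
Fix $\ell\ge1$, write $L=L_\ell$, and put
\[U(r)=(1+2/r)\,2^jL(r-j),\qquad\text{where } j=\lceil r^{2/3}\rceil.\]

\begin{proposition}\label{bound}
If $r$ is large, then every type of corank at most $r$ and cost at most $(r+1)(r+1+\ell)+\ell$ has length at most $U(r)$.
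\end{proposition}

\begin{proof}
An entry of such a type has the form $(r-s,b)$, with $s\ge0$ and
\[b\le(s+1)(2r+1+\ell-s)\le3r(s+1).\]
Since $\Lambda_\ell$ is nondecreasing in $b$, we may take $b=3r(s+1)$ in the following three estimates.

Suppose that $s\le r^{1/4}$, so that $b=O(r^{5/4})$. Proposition \ref{split}, applied with $\ell_1=0$ and with $j-s$ in place of $j$, gives $\Lambda_\ell(r-s,b)\le\Lambda_0(j-s,b)L(r-j)$. By Proposition \ref{ci},
\[\Lambda_0(j-s,b)\le2^j+2^{j/2}e^{O(r^{5/8}\log r)}\le(1+1/r)\,2^j.\]

Suppose that $r^{1/4}<s\le r^{2/3}$. Lemma \ref{crude} and Proposition \ref{ci} give
\[\Lambda_\ell(r-s,b)\le2^{r-s}+2^{r/2}e^{O(r^{5/6}\log r)}\le2^{r-s/2}.\]

Suppose that $s>r^{2/3}$, so that $b\le6s^{5/2}$. Apply Proposition \ref{split} with $j'=\min(r-s,\lceil(2b)^{1/3}\rceil)=O(s^{5/6})$, and then Lemma \ref{crude}. This gives
\[\Lambda_\ell(r-s,b)\le(b+2)^{j'}2^{r-s}\le2^{r-s/2}.\]

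The bound on the cost allows at most one entry with $s\le r^{1/4}$, and $O(r^2)$ entries in all. The entries with $s>r^{1/4}$ contribute $O(r^22^{r-r^{1/4}/2})$. By Proposition \ref{generic}(2), this is less than $2^jL(r-j)/r$.
\end{proof}

We now compare $U$ with $L$. By Proposition \ref{generic}, the sequence $\gamma(r)=2^{-r}L(r)$ is nonincreasing, and $\gamma(r)\asymp r^{-\ell/2}$. In particular $U(r)\asymp L(r)$. For $j_0=\lceil(2R)^{2/3}\rceil+1$ we have
\[\sum_{R\le r<2R}\log\frac{\gamma(r-j_0)}{\gamma(r)}\le j_0\log\frac{\gamma(R-j_0)}{\gamma(2R)}=O(R^{2/3}).\]
The terms are nonnegative, so all but $O(R^{5/6})$ of them are at most $R^{-1/6}$. Hence, as $r\to\infty$ outside a set of density zero,
\begin{equation}\label{compare}
U(r)\sim L(r)\qquad\text{and}\qquad U(r-1)\sim\tfrac12L(r).
\end{equation}
If $\ell=1$, Stirling's formula gives $\gamma(r)=\sqrt{8/(\pi r)}\,(1+O(1/r))$. In that case \eqref{compare} holds with no exceptional set, and with relative error $O(r^{-1/3})$.

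\begin{proof}[Proof of Theorem \ref{main2}]
A type of cost at most $m+\ell$ satisfies the hypotheses of Proposition \ref{bound} with $r=r(m,\ell)$. By Proposition \ref{existence},
\[L(r)\le\lambda(m,\ell)\le U(r).\]
Since $r=\sqrt m+O(1)$, the asymptotic statements follow. If $\ell=1$ and $m=r(r+1)$, then a type of cost at most $m+1$ is either the single pair $(r,0)$ or has corank at most $r-1$. In the second case its length is at most $U(r-1)$, which is less than $L(r)$ for large $r$.
\end{proof}

\subsection{The multiple-point formula}

\begin{proof}[Proof of Theorem \ref{main1}]
Let $\mathcal K_\ell$ be the union, over all large $r$, of the intervals of integers
\[U(r-1)<k\le L(r).\]
By Proposition \ref{bound}, $L(r')\le U(r-1)$ for $r'<r$. So the intervals are disjoint, and for $k$ in such an interval, $r$ is the least integer with $L(r)\ge k$.

By \eqref{compare}, for all $r$ outside a set of density zero, the sum of $1/k$ over the $r$-th interval is $\log2+o(1)$. Since $\log L(r)\sim r\log2$, the set $\mathcal K_\ell$ has logarithmic density one. For $\ell=1$, the large integers omitted satisfy $L(r-1)<k\le U(r-1)=(1+O(r^{-1/3}))L(r-1)$ for some $r$. This gives the explicit range in the theorem. It also gives natural density one, because $L(r)/L(r-1)\to2$.

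Let $k$ lie in the $r$-th interval. Every germ of corank at least $r$ is a limit of general germs of corank $r$, so it has length at least $L(r)$. Hence $f(\Sigma^r(f))\subset N_k(f)$.

Conversely, let $Y$ be a component of $N_k(f)$ of codimension at most $r(r+\ell)+\ell$. Proposition \ref{reduction} gives a type of cost at most $r(r+\ell)+\ell$ and length greater than $U(r-1)$. By Proposition \ref{bound}, its corank is at least $r$. Thus $Y\subset f(\Sigma^r(f))$.

Stable maps and general projections are multitransverse to the corank strata \cite{mat1,mat2,ao}. So $\Sigma^r(f)$ is empty or of pure codimension $r(r+\ell)$, its determinantal structure is generically reduced, and $f$ is generically injective on it. This proves the statements on components, and shows that $[f(\Sigma^r(f))]=f_*[\Sigma^r(f)]$. The class $[\Sigma^r(f)]$ is the stated determinant by the Thom--Porteous formula \cite[Theorem 14.4]{ful}.
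\end{proof}

\subsection{Growing codimension}

\begin{proof}[Proof of Theorem \ref{main3}(1)]
The hypotheses imply that $\ell\to\infty$. Suppose first that $\kappa>\sqrt2$. Then $r=r(m,\ell)\sim\kappa\sqrt\ell$, and counting quadrics gives
\[\lambda(m,\ell)\ge L_\ell(r)\ge\binom{r+1}2-r-\ell\sim(\kappa^2/2-1)\,\ell.\]

Now let $\kappa<\sqrt2$, fix a small $\varepsilon>0$, and write $D(\tau)=(1-\tau^2\kappa^2/2)\ell$. Consider a pair $(r,b)$ with $m'=r(r+\ell)+b\le m$. Choose $\tau\in[0,1]$ with $r\ell=\tau m'$. Then $b\le(1-\tau)m'$. Put $\beta=\lfloor(1+\varepsilon)b/D(\tau)\rfloor=O(\sqrt\ell)$. In the notation of Proposition \ref{many}, we have $r+\ell-\nu\ge D(\tau)-o(\ell)$, uniformly in $(r,b)$. So the proposition applies for large $\ell$, and gives
\[\Lambda_\ell(r,b)\le1+r+\beta\le(1+\varepsilon)\,\psi(\kappa)\,\frac{m'+\ell}\ell.\]
Summing over the entries of a type, we get $\lambda(m,\ell)\le(1+\varepsilon)\psi(\kappa)(m/\ell+1)$.

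For the lower bound, fix $0<\tau<1$ and put
\[r=\lfloor\tau m/\ell\rfloor,\qquad e=\lfloor(1-\varepsilon)(1-\tau)m/D(\tau)\rfloor.\]
Then $r\to\infty$ and $e=O(r)$. Consider the tuples in $J^0(r,r+\ell)$ whose quadratic parts span a subspace of codimension at least $e$ in the space of quadrics. They have $\mu\ge1+r+e$, and they form a determinantal variety of codimension
\[e\Big(r+\ell-\binom{r+1}2+e\Big)\sim(1-\varepsilon)(1-\tau)m.\]
This is eventually less than $m-r(r+\ell)\sim(1-\tau)m$. Proposition \ref{existence} gives $\lambda(m,\ell)\ge r+e$. Let $\varepsilon\to0$ and optimise over $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}(2)]
Put $r=r(m,\ell)$ and $\Phi=\Phi(r,\ell)$. The lower bound follows from Propositions \ref{generic}(3) and \ref{existence}.

For large $m$, the hypothesis implies that $r$ is large and that $\ell\le2r^2$. Also $m\le4r(r+\ell)$, so $\log m=O(\log r)$. The function $\log(2+x)/x$ is decreasing, and this gives
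\begin{equation}\label{phi}
\Phi\ge\tfrac14\log r,\qquad\Phi\ge\tfrac r3\ \text{ if }\ell\le r,\qquad\Phi\ge\frac{\sqrt r\log r}{4K}\ \text{ if }r\le\ell\le Kr^{3/2},
\end{equation}
for any constant $K\ge1$. A type of cost at most $m+\ell$ has at most $m+1$ entries. So it suffices to prove that $\log\Lambda_\ell(r',m)=O(\Phi)$ for all $r'\le r$.

Let $\ell_1=\lceil\ell/2\rceil$ and $\ell_2=\ell-\ell_1$. Let $j$ be the least integer to which Proposition \ref{split} applies, so that
\[\Lambda_\ell(r',m)\le\Lambda_{\ell_1}(j,m)\,L_{\ell_2}(r'-j).\]
Here $j=O(r^{2/3})$ if $\ell\le r$, and $j=O(\sqrt r)$ if $\ell\ge r$.

For the second factor, put $s=\lfloor2\ell_2/r\rfloor+1$ and $r''=r'-j$. Divide the $r''$ variables into at most $\lceil r/s\rceil$ groups of size at most $s$. Take as equations all quadratic monomials within each group. Their number is at most $r''(s+1)/2\le r''+\ell_2$. Hence
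\[\log L_{\ell_2}(r'')\le\lceil r/s\rceil\log(s+1)=O(\Phi),\]
because $s\asymp1+\ell/r$ and $s\le2r+1$.

For the first factor, suppose that $\ell\ge Kr^{3/2}$, where $K$ is a large absolute constant. Apply Proposition \ref{many} with $\beta=32r$. Its hypotheses hold, since $\nu=O(r^{3/2})$ is at most $\ell/4$ and $m\le8r\ell$. We get $\Lambda_{\ell_1}(j,m)=O(r)$. If instead $\ell\le Kr^{3/2}$, then Lemma \ref{crude} gives $\log\Lambda_{\ell_1}(j,m)=O(j\log r)$. In both cases $\log\Lambda_{\ell_1}(j,m)=O(\Phi)$ by \eqref{phi}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ao} A. Alzati and G. Ottaviani, \emph{The theorem of Mather on generic projections in the setting of algebraic geometry}, Manuscripta Math. 74 (1992), 391--412.
\bibitem{be} R. Beheshti and D. Eisenbud, \emph{Fibers of generic projections}, Compos. Math. 146 (2010), 435--456.
\bibitem{bsz} G. B\'erczi and A. Szenes, \emph{Multiple-point residue formulas for holomorphic maps}, arXiv:2112.15502.
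\bibitem{ful} W. Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.
\bibitem{ie} A. Iarrobino and J. Emsalem, \emph{Some zero-dimensional generic singularities; finite algebras having small tangent space}, Compositio Math. 36 (1978), 145--188.
\bibitem{kaz} M. Kazarian, \emph{Multisingularities, cobordisms, and enumerative geometry}, Russian Math. Surveys 58 (2003), 665--724.
\bibitem{kl1} S. Kleiman, \emph{Multiple-point formulas I: Iteration}, Acta Math. 147 (1981), 13--49.
\bibitem{kl2} S. Kleiman, \emph{Multiple-point formulas II: The Hilbert scheme}, Lecture Notes in Math. 1436, Springer, 1990, 101--138.
\bibitem{klu} S. Kleiman, J. Lipman and B. Ulrich, \emph{The multiple-point schemes of a finite curvilinear map of codimension one}, Ark. Mat. 34 (1996), 285--326.
\bibitem{laz} R. Lazarsfeld, \emph{Positivity in algebraic geometry II}, Springer, 2004.
\bibitem{lw} L. H. Loomis and H. Whitney, \emph{An inequality related to the isoperimetric inequality}, Bull. Amer. Math. Soc. 55 (1949), 961--962.
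\bibitem{mat1} J. Mather, \emph{Stability of $C^\infty$ mappings V: Transversality}, Adv. Math. 4 (1970), 301--336.
\bibitem{mat2} J. Mather, \emph{Generic projections}, Ann. of Math. 98 (1973), 226--245.
\bibitem{mn} D. Mond and J. J. Nu\~no-Ballesteros, \emph{Singularities of mappings}, Springer, 2020.
\bibitem{ohm} T. Ohmoto, \emph{Universal polynomials for multi-singularity loci of maps}, arXiv:2406.12166.
\bibitem{poo} B. Poonen, \emph{The moduli space of commutative algebras of finite rank}, J. Eur. Math. Soc. 10 (2008), 817--836.
\bibitem{puk} A. Pukhlikov, \emph{On the multiplicity of solutions of a system of algebraic equations}, arXiv:1205.1995.
\bibitem{ran} Z. Ran, \emph{On the size and local equations of fibres of general projections}, arXiv:2205.06751.
\bibitem{sau} N. Sauer, \emph{On the density of families of sets}, J. Combin. Theory Ser. A 13 (1972), 145--147.
\end{thebibliography}

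\end{document}
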